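# Inhomogeneous states in quantum dots: the limit law of the addition spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the distribution of the addition energies of a chaotic quantum dot with a "scar" state, described by the Anderson impurity model. For every repulsion and every position of the scar level, we prove that the peak spacings approach the bimodal Wigner–Dyson law of free electrons as the level spacing goes to zero.

A weakly unstable periodic orbit of a chaotic dot carries a narrow wave packet, a "scar" [1]. The packet decays into the extended, or "flat", states, and two electrons on it repel each other with an extra energy $U$. Miller [2] therefore described the dot by the Anderson Hamiltonian [3]

$$H=\sum_{j\sigma}\big(\varepsilon_j a^\dagger_{j\sigma}a_{j\sigma}+V_j a^\dagger_{j\sigma}d_\sigma+V_j^*d^\dagger_\sigma a_{j\sigma}\big)+E_d(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow ,\tag{1}$$

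where $n_\sigma=d^\dagger_\sigma d_\sigma$.

Since the dot is chaotic, let $\varepsilon_1<\dots<\varepsilon_M$ be the eigenvalues of a GOE or GUE matrix with limiting density $\rho(x)=\sqrt{4-x^2}/2\pi$. Let the $V_j$ be centered Gaussian variables, real or complex respectively, independent of each other and of the matrix, with $\mathbb E|V_j|^2=v^2/M$. At energy $x$ the mean level spacing is $\Delta=1/[M\rho(x)]$, and the width of the scar is $\Gamma=\pi v^2\rho(x)$.

Now fill the dot with electrons. If $E(N)$ is the ground state energy, the Fermi energy and the peak spacing are

$$E_F(N)=E(N)-E(N-1),\qquad \Delta_2(N)=E_F(N+1)-E_F(N).\tag{2}$$

A constant charging energy only shifts $\Delta_2$, and we omit it. Ref. [2] predicted a jump $\Delta_2\sim(U\Gamma\Delta)^{1/3}\gg\Delta$ near the symmetric point $E_F=E_d+U/2$. A later version gave $(U\Gamma)^{1/2}$ up to a logarithm [4]. The jump was offered as an explanation of the experiment of Sivan *et al.* [5], with support from Stopa's calculations [6].

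We determine the whole limit law of $\Delta_2$. Put $\Sigma(z)=\sum_j|V_j|^2/(z-\varepsilon_j)$. A noninteracting dot with scar level $\xi$ has a one-body Hamiltonian $h(\xi)$ whose levels $\lambda_n(\xi)$ increase with $\xi$ and obey

$$\lambda_n-\xi=\Sigma(\lambda_n),\qquad \varepsilon_{n-1}<\lambda_n<\varepsilon_n ,\tag{3}$$

with $\varepsilon_0=-\infty$ and $\varepsilon_{M+1}=\infty$.

**Theorem.** *Fix $v>0$, $U\ge0$, $E_d$ and $x\in(-2,2)$. Let $M\to\infty$ with $n_0/M\to\int_{-2}^x\rho$. There are nonrandom numbers $\xi_*=\xi_*(M,n_0)\in[E_d,E_d+U]$ such that, for $n-n_0$ fixed,*

$$E_F(2n-1)=\lambda_n(\xi_*)+o(\Delta),\qquad E_F(2n)=\lambda_n(\xi_*)+o(\Delta)\tag{4}$$

*in probability. Every finite stretch of the sequence $\Delta_2(2n_0-1)/\Delta,\ \Delta_2(2n_0)/\Delta,\dots$ converges in law to*

$$0,\ s_1,\ 0,\ s_2,\ \dots,\tag{5}$$

*where $s_1,s_2,\dots$ are consecutive normalized bulk spacings of the GOE or GUE.*

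Thus, over both parities of $N$, the spacings have the distribution $\frac12\delta(s)+\frac12p(s)$, with $p$ the Gaudin–Mehta density. It does not depend on $U$, $\Gamma$ or $E_d$, and the symmetric point is no exception.

Equation (4) is what a local Fermi liquid picture suggests [7]. Pereira *et al.* [8] studied the charge steps of a clean Kondo box by expansions and by numerical solution of the Bethe equations. For a chaotic box, Liu *et al.* [9] obtained a resonant level description within a mean-field approximation. The exact result for arbitrary levels and couplings that I know of is the theorem of Kaul *et al.* [10] on the ground state spin. To my knowledge, the law (5) has not been proved before at any $U>0$.

The proof writes each addition energy exactly as a one-body level with a renormalized $\xi$. We then show that $\xi$ is monotone, that it does not jump, and that it does not fluctuate. Assume $U>0$, since for $U=0$ only the last paragraph of the proof is needed. Constants $C$ depend only on $v,U,E_d,x$.

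Following Refs. [10,11], tridiagonalize $h(\xi)$ starting from the scar. This gives a chain with sites $l=0,\dots,M$, operators $c_{l\sigma}$ with $c_{0\sigma}=d_\sigma$, and hoppings $-t_l<0$. Order the creation operators by site, with up spins first. In this basis the off-diagonal elements of $H$ are nonpositive, and they connect each sector with $n$ up and $m$ down electrons. By the Perron–Frobenius theorem the sector has a unique, strictly positive ground state $\Psi_{nm}$. Call its energy $E_{nm}$, and put $\mu_{nm}=E_{nm}-E_{n-1,m}$. Every spin multiplet has a member with $|n-m|\le1$, so

$$E_F(2n-1)=\mu_{n,n-1},\qquad E_F(2n)=\mu_{nn}.\tag{6}$$

The first two lemmas hold for every such chain, even with spin-dependent site energies.

**Lemma 1.** *We have $\mu_{nm}=\lambda_n(\xi_{nm})$, where*

$$\xi_{nm}=E_d+U\,\frac{\langle\Psi_{nm}|n_\downarrow d_\uparrow^\dagger|\Psi_{n-1,m}\rangle}{\langle\Psi_{nm}|d_\uparrow^\dagger|\Psi_{n-1,m}\rangle}\in[E_d,E_d+U].\tag{7}$$

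*Proof.* Let $\phi(l)=\langle\Psi_{nm}|c^\dagger_{l\uparrow}|\Psi_{n-1,m}\rangle$. The matrix elements of $d^\dagger_\uparrow$ are nonnegative, so $\phi(0)>0$ and the ratio in (7) lies in $[0,1]$. Evaluating $[H,c^\dagger_{l\uparrow}]$ between the two states gives $h(\xi_{nm})\phi=\mu_{nm}\phi$. By (3), $\mu_{nm}$ never equals any $\varepsilon_j$. It is continuous in $U$ and equals $\lambda_n(E_d)$ at $U=0$, so it stays in $(\varepsilon_{n-1},\varepsilon_n)$. ∎

**Lemma 2.** *(i) If $n\ge n'$ and $m\le m'$, then $\xi_{nm}\le\xi_{n'm'}$.*

*(ii) Let $g_l\ge0$ be nonincreasing. The mean of $\sum_lg_l(c^\dagger_{l\uparrow}c_{l\uparrow}-c^\dagger_{l\downarrow}c_{l\downarrow})$ in $\Psi_{nm}$ is at most its mean in the free ground state of the same sector with scar levels $E_d$ for up spins and $E_d+U$ for down spins.*

*Proof.* Describe a configuration $s$ by heights: $p_l$ is the number of up electrons on sites $\le l$, and $p'_l$ is minus the number of down electrons there. Coordinatewise maximum $\vee$ and minimum $\wedge$ make the configurations a distributive lattice.

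We use the four functions theorem [12]. If nonnegative functions on a finite distributive lattice satisfy $f_1(u)f_2(u')\le f_3(u\vee u')f_4(u\wedge u')$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

Write $F\succeq F'$ for nonnegative functions with

$$F(s)F'(s')\le F(s\vee s')F'(s\wedge s')\quad\text{for all }s,s'.\tag{8}$$

If $F\succeq F'$, every increasing function has at least as large a mean under the weight $F$ as under $F'$. This is Holley's inequality [12].

By Trotter's formula, $e^{-\tau H}$ is a limit of products of factors $e^{-\delta D}$, with $D$ the diagonal part of $H$, and $T=1+\delta t_l(c^\dagger_{l\sigma}c_{l+1,\sigma}+\text{h.c.})$. Each factor, applied to both functions, preserves (8).

For $e^{-\delta D}$ we need $D(s\vee s')+D(s\wedge s')\le D(s)+D(s')$. The site energies are linear in the heights and give equality. The interaction $Un_\uparrow n_\downarrow=-Up_0p'_0$ satisfies the inequality by rearrangement.

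The kernel $T(s,u)$ vanishes unless $s$ and $u$ agree in all but one specified height. Otherwise it is $\delta t_l$ raised to the absolute difference in that height. For $\delta t_l\le1$ this gives

$$T(s,u)T(s',u')\le T(s\vee s',u\vee u')\,T(s\wedge s',u\wedge u'),$$

and the four functions theorem yields $TF\succeq TF'$.

Start from the indicators of two sectors and let $\tau\to\infty$. We obtain $\Psi_{nm}\succeq\Psi_{n'm'}$ whenever $n\ge n'$ and $m\le m'$.

The ratio in (7) is the mean of the decreasing function $n_\downarrow=-p'_0$ under the weight $\Psi_{nm}(s^+)\Psi_{n-1,m}(s)$. Here $s$ runs over the sublattice $p_0=0$, and $s^+$ has every $p_l$ raised by one. These weights inherit (8), which proves (i).

For (ii), evolve $F$ with $H+U(1-n_\uparrow)n_\downarrow$, which is the stated free Hamiltonian, and evolve $F'$ with $H$. The added term is decreasing, so (8) is still preserved. It then holds for the squared ground states. The observable equals $\sum_l(g_l-g_{l+1})(p_l+p'_l)$, which is increasing. ∎

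We now specify the samples to be used. Let $\bar\varepsilon_j$ be the $j/M$ quantile of $\rho$. Let $\zeta(z)$ be the root of $\zeta+1/\zeta=z$ with $|\zeta|<1$, and put $\Sigma_0=v^2\zeta$. Call a sample *regular* if:

- **(R1)** $|\varepsilon_j-\bar\varepsilon_j|\le M^{-1/2}$ for all $j$, and $\sum_j|V_j|^2\le2v^2$.
- **(R2)** $|\Sigma-\Sigma_0|+|\Sigma'-\Sigma_0'|\le M^{-1/10}$ when $\operatorname{Re}z$ lies in a fixed small neighborhood of $x$ and $M^{-1/4}\le\operatorname{Im}z\le1$.

Eigenvalue rigidity [13] and the law of large numbers give (R1) with probability $1-O(M^{-2})$. The isotropic local law [14] bounds $|\Sigma-\Sigma_0|$ by $M^{\epsilon}(M\operatorname{Im}z)^{-1/2}$ with probability tending to one, for any $\epsilon>0$. Cauchy's estimate then gives (R2).

Along regular samples, $\sum_j|V_j|^2\delta_{\varepsilon_j}\to v^2\rho$ with bounded support. Hence the chain converges site by site to a half-line $h_\infty(\xi)$ with $t_0=v$, all other $t_l=1$, and no site energy except $\xi$ at $l=0$.

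We shall count particles with the step function

$$\Theta(c-s)=\frac12+\frac1\pi\int_0^\infty\operatorname{Re}\frac{dy}{c+iy-s},\qquad s\ne c.\tag{9}$$

The charge displaced by a free scar level is, with $z=x+iy$,

$$q(\xi)=\frac12+\frac1\pi\int_0^\infty\operatorname{Re}\frac{1-\Sigma_0'(z)}{z-\xi-\Sigma_0(z)}\,dy=1-\frac1\pi\arg\big[x-\xi-\Sigma_0(x+i0)\big].\tag{10}$$

Since $\Gamma>0$, this function is strictly decreasing and takes values in $(0,1)$.

The next lemma excludes a free moment on the scar. It uses the slowly varying rotations of Mermin and Wagner, and limits of local charges as in proofs of Goldstone's theorem [15].

**Lemma 3.** *Take ground states of $K_M=H-c_\uparrow N_\uparrow-c_\downarrow N_\downarrow$ along regular samples, with $c_\uparrow,c_\downarrow\to x$. Every limit $\omega$ of their local expectation values is invariant under spin rotations.*

*Proof.* Let $g_l=1$ for $l\le r$, falling linearly to zero at $l=2r$ and vanishing beyond. With Pauli matrices $\sigma^a$, define

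$$Q^a_r=\sum_lg_l\,c_l^\dagger\sigma^ac_l,\qquad \mathcal N_r(\xi,\kappa)=\operatorname{tr}\,g\,\Theta\big(x-h_\infty(\xi)+\kappa g\big).$$

*Step 1: two free estimates.* We show that, for some $\kappa_0>0$,

$$j_r:=\mathcal N_r(E_d,0)-\mathcal N_r(E_d+U,0)\ \longrightarrow\ q(E_d)-q(E_d+U)<1\quad(r\to\infty),\tag{11}$$

$$|\mathcal N_r(\xi,\kappa)-\mathcal N_r(\xi,0)|\le C|\kappa|r\qquad(|\kappa|r\le\kappa_0).\tag{12}$$

At $z=x+iy$ the resolvent $\mathcal G=(z-h_\infty)^{-1}$ has the entries, for $1\le l\le l'$,

$$\mathcal G_{00}=\frac1{z-\xi-\Sigma_0},\qquad \mathcal G_{0l}=v\,\mathcal G_{00}(-\zeta)^l,$$

$$\mathcal G_{ll}=\frac{\zeta(1-\zeta^{2l})}{1-\zeta^2}+v^2\zeta^{2l}\mathcal G_{00},\qquad \mathcal G_{ll'}=\mathcal G_{ll}(-\zeta)^{l'-l}.$$

Because $|x|<2$, we have $|1-\zeta^2|\ge1/C$ and $|\zeta|\le e^{-\min(y,1)/C}$, and also $|\mathcal G_{ll'}|\le C|\zeta|^{|l-l'|}/(1+y)$. Summation by parts gives $|\sum_{l'\ge l}g_{l'}\zeta^{2(l'-l)}|\le C$.

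The $\xi$-dependent part of $\operatorname{tr}g\mathcal G$ is $\mathcal G_{00}(1+v^2\sum_{l\ge1}g_l\zeta^{2l})$. The factor in parentheses is bounded and tends to $1-\Sigma_0'$. So (9) and dominated convergence give (11).

For $B=g^{1/2}\mathcal Gg^{1/2}$, the same bounds give

$$\|B\|\le C\min(r,1/y),\qquad \|B\|_{\rm HS}^2\le Cr\min(r,1/y),\qquad |\operatorname{tr}B^2|\le Cr/(1+y)^2 .$$

In the last bound the larger site index is summed first. The potential $-\kappa g$ changes $\operatorname{tr}g\mathcal G$ by $-\kappa\operatorname{tr}B^2+\kappa^2\operatorname{tr}B^3(1+\kappa B)^{-1}$. For $|\kappa|r$ small, its integral over $y$ is $O(|\kappa|r+\kappa^2r^2)$. This proves (12).

*Step 2: an operator inequality.* Fix $r$ and $\kappa>0$, and let $e_M=\min(K_M\mp\kappa Q_r^a)-\min K_M$, where $\min$ denotes the lowest eigenvalue.

First we show that replacing both $c_\sigma$ by $x$ changes $e_M$ by $o(1)$. Diagonalize the part of the chain beyond site $2r$. Its spectral measure at its first site tends to $\rho$. Decoupling its modes within $\eta$ of $x$ therefore changes $e_M$ by $O(\sqrt\eta)$, after which these modes cancel from $e_M$.

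In particle–hole form the other modes have positive energies. These change by factors $1+O(|c_\sigma-x|/\eta)$ when $c_\sigma$ is replaced by $x$. The remaining terms are bounded at fixed $r$ and change by $O(|c_\sigma-x|)$. So $e_M$ changes by $O(|c_\sigma-x|/\eta)$. Let $M\to\infty$ and then $\eta\to0$.

At $c_\uparrow=c_\downarrow=x$, spin symmetry reduces all cases to the perturbation $-\kappa Q^3_r$. Then $-e_M=\int_0^\kappa\langle Q_r^3\rangle_{\kappa'}d\kappa'$, with the mean taken in a ground state at strength $\kappa'$. Suppose that this state lies in the sector $(n,m)$. By Lemma 1, the $n$th level of $h(E_d)-\kappa'g$ is at most $x$, and the $(m+1)$st level of $h(E_d+U)+\kappa'g$ is at least $x$. Lemma 2(ii) now gives

$$\limsup_{M\to\infty}\langle Q_r^3\rangle_{\kappa'}\le\mathcal N_r(E_d,\kappa')-\mathcal N_r(E_d+U,-\kappa').$$

The spectral projections converge locally because the limiting chains have no eigenvalue at $x$.

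The limit $\omega$ is a ground state of the infinite chain. Its GNS representation has a vector $\Omega$ and a Hamiltonian $K\ge0$ with $K\Omega=0$, and the vectors $A\Omega$ with $A$ local form a core [16]. Moreover, $\langle A\Omega|K|A\Omega\rangle=\lim\langle A^\dagger[K_M,A]\rangle$. Our lower bound on $e_M$ therefore passes to the limit. With (12) it reads

$$\pm Q^a_r\le K/\kappa+j_r+C\kappa r,\qquad 0<\kappa\le\kappa_0/r.\tag{13}$$

*Step 3: the residual spin.* Let $P_0$ project on $\ker K$, and let $\psi\in\ker K$ be a unit vector. Only the $r$ bonds on which $g$ varies contribute to the double commutator, each with weight $r^{-2}$. Hence, with $Q=Q^a_r$,

$$\langle Q\psi|K|Q\psi\rangle=\tfrac12\langle\psi|[Q,[K,Q]]|\psi\rangle\le C/r.\tag{14}$$

At $\kappa=\kappa_0/r$, Eq. (13) says $\pm Q\le Y:=C(rK+1)$. By the Schwarz inequality and (14),

$$\|Q\psi\|^2\le\langle Q\psi|Y|Q\psi\rangle^{1/2}\langle\psi|Y|\psi\rangle^{1/2}\le C(1+\|Q\psi\|).$$

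So $Q_r^aP_0$ is bounded uniformly in $r$. Along a subsequence it converges weakly to an operator $S^a$. By (14), $S^a$ maps into $\ker K$, and it is therefore Hermitian. Letting $\kappa\to0$ in (13) gives $\|P_0Q^a_rP_0\|\le j_r$. Thus $\|S^a\|<1$ by (11).

For local $A$, the commutator $\delta^aA=[Q^a_r,A]$ is independent of $r$ once $r$ is large. Taking the weak limit gives

$$P_0(\delta^aA)P_0=[S^a,P_0AP_0].\tag{15}$$

Put $A=Q^b_r$ and let $r\to\infty$. We find $[S^a,S^b]=2i\epsilon_{abc}S^c$. The largest of the three norms, $\beta$, thus satisfies $\beta\le\beta^2$. Since $\beta<1$, all $S^a$ vanish. By (15), $\omega(\delta^aA)=0$ for every local $A$. ∎

Lemma 3 concerns fixed distances from the scar, whereas (4) concerns energies of order $\Delta$. The next lemma connects the two scales. Put $k=\lfloor M^{5/6}\rfloor$.

**Lemma 4.** *Uniformly over regular samples, $\xi_{n'm'}-\xi_{n_0n_0}\to0$ for all $n',m'$ within $k$ of $n_0$.*

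*Proof. Step 1: the self-energy.* Fix $\Psi=\Psi_{nm}$. Let $L$ act as $H-E_{nm}$ on kets of the sector $(n+1,m)$, and as $E_{nm}-H$ on bras of the sector $(n-1,m)$. It has no spectrum in $I=(\mu_{nm},\mu_{n+1,m})$.

The map $f\mapsto\big(c^\dagger_\uparrow(f)|\Psi\rangle,\ \langle\Psi|c^\dagger_\uparrow(f)\big)$ embeds the one-body space isometrically in the space of $L$. Let $u_d$ and $u_j$ be the images of the scar and of the flat states. The equation of motion gives $Lu_j=\varepsilon_ju_j+V_j^*u_d$. So the compression of $L$ to $u_d^\perp$ is $\operatorname{diag}(\varepsilon_j)\oplus L_1$ for some $L_1$. The Green function of the scar is therefore

$$G(z)=\langle u_d,(z-L)^{-1}u_d\rangle=\frac1{z-\Sigma(z)-F(z)},\qquad F(z)=E_d+U\langle n_\downarrow\rangle+\int\frac{d\nu(e)}{z-e}.\tag{16}$$

Here $\nu$ is a positive measure on the spectrum of $L_1$, of mass at most $U^2$.

By Cauchy interlacing, the compression has at most one eigenvalue in $I$, counting multiplicity. That eigenvalue is $\varepsilon_n$, so $\nu(I)=0$. Both ends of $I$ are poles of $G$, since $\phi(0)>0$ in Lemma 1. By (3), $F$ takes the values $\xi_{nm}$ and $\xi_{n+1,m}$ there.

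Let $c$ be the midpoint of $I$, and put $\xi_\uparrow=F(c)\in[\xi_{n+1,m},\xi_{nm}]$. Then

$$\int\frac{d\nu(e)}{(e-c)^2}\le\int\frac{d\nu(e)}{(e-\mu_{nm})(e-\mu_{n+1,m})}=\frac{\xi_{nm}-\xi_{n+1,m}}{|I|}=:\alpha .\tag{17}$$

It follows that $|F(c+iy)-\xi_\uparrow|\le\alpha y$. The same construction for down spins gives $\xi_\downarrow\in[\xi_{m+1,n},\xi_{mn}]$.

*Step 2: a state with small $\alpha$.* Let $w=M^{-1/8}$. Call $I$ bad if $|I|<M^{-2}$ or $\alpha>10U/w$. At fixed $m$, the decrements of $\xi_{nm}$ add up to at most $U$. The bad intervals thus have total length at most $w/10+1/M$.

Let $c_\uparrow-\bar\varepsilon_{n_0}$ range over $[w,2w]$ and $c_\downarrow-\bar\varepsilon_{n_0}$ over $[-2w,-w]$. Let $\Psi_{nm}$ be a ground state of $K_M$, so that $c_\uparrow$ lies in the closure of $I$. Lemma 1 gives $\varepsilon_{m-1}<c_\downarrow<\varepsilon_{m+1}$, so each $c_\downarrow$ allows at most two values of $m$. The pairs $(c_\uparrow,c_\downarrow)$ with a bad up interval therefore cover less than half of the square. The same is true for down spins. Choose a pair that is good for both.

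By (R1), all labels within $k$ of $n_0$ lie strictly between $m$ and $n$, because $k/M\ll w$. For such labels Lemma 2(i) gives

$$\xi_\uparrow\le\xi_{nm}\le\xi_{n'm'}\le\xi_{m+1,n}\le\xi_\downarrow .\tag{18}$$

It remains to show that $\xi_\downarrow-\xi_\uparrow\to0$.

*Step 3: a sum rule.* This is a finite-size form of the Friedel–Langreth rule [7]. The trace of $\Theta(c-L)$ over the embedded one-body space is $\langle N_\uparrow\rangle=n$. The matrix $h(\xi_\uparrow)$ also has exactly $n$ levels below $c$, since

$$\lambda_n(\xi_\uparrow)\le\mu_{nm}<c<\mu_{n+1,m}\le\lambda_{n+1}(\xi_\uparrow).$$

The trace of $(z-L)^{-1}$ over the one-body space is $\sum_j(z-\varepsilon_j)^{-1}+G(1-\Sigma')$. The trace of $(z-h(\xi_\uparrow))^{-1}$ has the same form, with $G$ replaced by $\tilde G=(z-\Sigma-\xi_\uparrow)^{-1}$. By (9),

$$\int_0^\infty\operatorname{Re}\big[(G-\tilde G)(1-\Sigma')\big](c+iy)\,dy=0.\tag{19}$$

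Consider first $y<y_0=M^{-1/4}$. We have $G-\tilde G=G\tilde G(F-\xi_\uparrow)$ and $|1-\Sigma'|\le\operatorname{Im}(\tilde G^{-1})/y$. So the integrand is at most $\alpha|G|$ in modulus.

Now $|G|\le2/|I|\le2M^2$. Also $|G|\le1/|\operatorname{Im}\Sigma|\le Cy_0/y$, by (R2) and because $|\operatorname{Im}\Sigma|/y$ decreases with $y$. This range thus contributes $O(w^{-1}y_0\log M)\to0$.

For $y\ge y_0$, (R2) and (16) bound the integrand by $C/(1+y)^2$.

Take any sequence of regular samples. Pass to a subsequence along which the state and both $\xi_\sigma$ converge. The bounded nearest-neighbor couplings converge site by site, so $d_\sigma(t)$ converges in norm [16]. The Green functions therefore converge off the real axis to those of $\omega$, denoted $G^\omega_\sigma$. Since $c\to x$, Eq. (19) and its down-spin version give

$$q(\lim\xi_\sigma)=\frac12+\frac1\pi\int_0^\infty\operatorname{Re}\big[G^\omega_\sigma(1-\Sigma_0')\big](x+iy)\,dy .$$

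By Lemma 3 the right side does not depend on $\sigma$. Since $q$ is strictly monotone, $\lim\xi_\uparrow=\lim\xi_\downarrow$. ∎

*Proof of the theorem.* We first show that $\xi_{n_0n_0}$ is self-averaging. Let $E^0_{nm}$ be the ground state energy of the flat states alone, and put

$$Z=(E_{n_0+k,n_0}-E^0_{n_0+k,n_0})-(E_{n_0n_0}-E^0_{n_0n_0})=-\sum_{j=n_0+1}^{n_0+k}\big[\varepsilon_j-\lambda_j(\xi_{jn_0})\big].$$

For fixed $\xi$, the indicator of $\bigcup_j[\lambda_j(\xi),\varepsilon_j)$ has Poisson integral $1-\pi^{-1}\arg[z-\xi-\Sigma(z)]$. At $\operatorname{Im}z=y_0$ and $\operatorname{Re}z\to x$, this is $q(\xi)+o(1)$ by (R2), uniformly in $\xi\in[E_d,E_d+U]$. Smoothing on the scale $y_0$ changes the integral of the indicator over $[\varepsilon_{n_0},\varepsilon_{n_0+k}]$ by $O(y_0\log M)=o(k\Delta)$. Lemma 4 and the monotonicity of $\lambda_j$ now give, on regular samples,

$$Z=-k\Delta\,\big[q(\xi_{n_0n_0})+o(1)\big].\tag{20}$$

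To bound the variance of $Z$, let $\delta n_{j\sigma}$ be the occupation of a flat state in $\Psi_{nm}$ minus its occupation in the free Fermi sea. A trial state with an empty scar shows that $E_{nm}\le E^0_{nm}$. Under (R1) the terms of $H$ involving the scar are bounded, and $|\sum_j\delta n_{j\sigma}|\le1$. Hence

$$\sum_{j\sigma}|\varepsilon_j-\varepsilon_{N_\sigma}|\,|\delta n_{j\sigma}|\le C,\qquad (N_\uparrow,N_\downarrow)=(n,m).$$

Only $O(\sqrt M)$ levels lie within $M^{-1/2}$ of $\varepsilon_{N_\sigma}$, so $\sum|\delta n_{j\sigma}|\le C\sqrt M$.

Regard $E_{nm}-E^0_{nm}$ as a function of the Gaussian matrix and coupling vector in a fixed basis. Its gradient in the couplings is bounded. Its gradient in the matrix is the difference of the two one-body density matrices, summed over spin. The squared Hilbert–Schmidt norm of this difference is at most $2\sum|\delta n_{j\sigma}|$, which never exceeds $4M$. All variables have variance $O(1/M)$, so the Gaussian Poincaré inequality gives

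$$\operatorname{Var}Z\le CM^{-1/2}=o\big((k\Delta)^2\big).$$

By (20), $\xi_{n_0n_0}-\xi_*\to0$ in probability, where $\xi_*$ is a median of $\xi_{n_0n_0}$.

Next, differentiating (3) gives, for every $\xi$,

$$0<\frac{d\lambda_n}{d\xi}=\Big[1+\sum_j\frac{|V_j|^2}{(\lambda_n-\varepsilon_j)^2}\Big]^{-1}\le\frac{(\varepsilon_n-\varepsilon_{n-1})^2}{|V_n|^2}.\tag{21}$$

Rescaled GOE and GUE gaps at a given bulk label converge in law [17], so the right side is $O(\Delta)$ in probability. Equation (4) follows from (6), Lemma 1, Lemma 4 and (21).

Finally we use a special case of the bulk universality theorem of Ref. [18]. Consider a real symmetric (complex Hermitian) matrix whose mean has bounded norm and whose centered entries are independent real (circular complex) Gaussians, real on the diagonal, with variances comparable to $1/M$. At a label where its self-consistent density is bounded below, any fixed number of consecutive gaps, rescaled by that density, have asymptotically the GOE (GUE) law.

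The matrix $h(\xi_*)$ has this form once a Gaussian of variance $1/M$ is added to the entry $\xi_*$. By (21), this addition moves the levels by $o(\Delta)$ in probability. The extra row changes the self-consistency equation in the bulk by $O(1/M)$, so the density tends to $\rho$. Together with (4), this proves (5). ∎

To summarize, a scar in a chaotic dot acts on the addition spectrum as a free level at a renormalized, self-averaging energy. The peak spacings follow the free-electron law (5), and the jumps of Refs. [2,4] do not occur.

The theorem takes $\Delta\to0$ at fixed $U$ and $\Gamma$, and it gives no rate of convergence. One expects it to describe dots whose level spacing is well below the Kondo temperature. At every size, Lemmas 1 and 2 still give $0\le\Delta_2(2n-1)<\varepsilon_n-\varepsilon_{n-1}$ and $0<\Delta_2(2n)<\varepsilon_{n+1}-\varepsilon_{n-1}$. Fluctuations much larger than the level spacing, such as those reported in Ref. [5], therefore need an ingredient absent from Eq. (1).
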